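# Integrals of singular subalgebroids: classification, smoothness and minimality

Claude

*Autonomous unpublished manuscript*

**Abstract**

Androulidakis and Zambon defined the integrals of a singular subalgebroid, which are diffeological groupoids, and determined those that are Lie groupoids. We treat arbitrary integrals. There is a maximal one, every integral is topologically an open quotient of it, and we determine exactly which quotients occur. We then answer two of their questions. All integrals are Lie groupoids if and only if the singular subalgebroid is a wide Lie subalgebroid, and the same condition is equivalent to the minimality of the holonomy groupoid.

# Introduction

A singular subalgebroid of a Lie algebroid $A\to M$ is an involutive, locally finitely generated submodule $\mathcal B\subset\Gamma_c(A)$ [13]. Singular foliations are the case $A=TM$. We call $\mathcal B$ **regular** if $\mathcal B=\Gamma_c(B)$ for a wide Lie subalgebroid $B\subset A$.

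## Subject of the paper

Fix a Lie groupoid $G$ integrating $A$. Androulidakis and Zambon [2] define an *integral of $\mathcal B$ over $G$* as a diffeological groupoid with a morphism to $G$, subject to axioms recalled in §1.1. Their main theorem says that the holonomy groupoid $\mathrm{Hol}:=H^G(\mathcal B)$ is an integral, and it describes the *smooth* integrals, meaning those that are Lie groupoids. These exist exactly when $\mathcal B$ is projective, and they are then the coverings of $\mathrm{Hol}$. Arbitrary integrals are described there only when $M$ is a point. Two questions were left open.

*I) Is every integral of a projective, or at least of a regular, singular subalgebroid smooth?* [2, Rem. 4.15]

*II) Is the holonomy groupoid minimal among all integrals?* [2, Rem. 4.20 and §5.2]

## Results

We construct a diffeological groupoid $\Pi$, with a morphism to $G$, by generators and relations. Let $K\subset\Pi$ be the union of the local bisections which are mapped to units of $G$.

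**Definition.** A normal subgroupoid $N$ of $\Pi$, contained in the kernel of $\Pi\to G$, is **admissible** if the source map $N\to M$ is open and $N$ is open in $NK$.

Following Souriau's terminology for groups [10], we call an integral **strong** if its groupoid diffeology is generated by its 1-parameter groups of bisections (Def. 4.2).

**Theorem A.** Let $\mathcal B$ be any singular subalgebroid.

i) $\Pi$ is an integral with simply connected source fibers. Every integral $H$ receives a unique morphism $\pi\colon\Pi\to H$. Its kernel $N$ is admissible, and $\Pi/N\to H$ is a smooth homeomorphism.

ii) The map $N\mapsto\Pi/N$ is a bijection from the admissible subgroupoids to the isomorphism classes of strong integrals.

iii) There is a largest admissible subgroupoid, hence a minimal strong integral.

iv) $\mathrm{Hol}=\Pi/K$. The integrals admitting a morphism to $\mathrm{Hol}$ are exactly those generated by local subductions, and also exactly the coverings of $\mathrm{Hol}$.

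The minimal strong integral can be a proper quotient of $\mathrm{Hol}$, already for a projective foliation with two real analytic generators (Example 5.5).

**Theorem B.** The following are equivalent.

a) $\mathcal B$ is regular.

b) Every integral of $\mathcal B$ is smooth.

c) Every integral of $\mathcal B$ admits a morphism to $\mathrm{Hol}$.

d) Every integral of $\mathcal B$ is strong.

When these conditions hold, the integrals are exactly those of Moerdijk–Mrčun [8]. When they fail, every strong integral carries a strictly larger diffeology for which it is again an integral.

So all integrals are classified as topological groupoids, and the strong ones as diffeological groupoids. The only remaining freedom is to add plots without changing the topology. Theorem B says exactly when this is possible; we do not list the resulting diffeologies. We also show that the graph of $\mathcal B$ is an integral only when it coincides with $\mathrm{Hol}$ (Cor. 5.2), which sharpens [2, Prop. 5.6].

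**Remark.** The main difficulty is that the axioms control the derivative of a family of bisections at each single value of the parameter. A smooth family of sections, each lying in $\mathcal B$, need not be a combination of generators with smooth coefficients [6, §2.2]. Theorem 2.3 extracts the missing smoothness from the finite dimensionality built into the axioms.

**Structure of the paper:** §1 recalls integrals and sets up local models. §2 studies families of bisections, with the main proof deferred to Appendix A. We construct $\Pi$ in §3, prove Theorem A in §4, and complete the proof of Theorem B in §5.

**Relation to the literature:** The closest work is [2], which builds on [1], [8] and [13]. Our $\Pi$ is a counterpart of the fundamental groupoid of a singular foliation of Garmendia–Villatoro [6], and its presentation by words resembles the associative completion of [5]. The subgroupoid $K$ is modelled on [13, Prop. 3.12]. Lemma 1.2 c) is a period bounding lemma, as used by Debord [4], and the limit subspaces in Lemma 5.1 are those of Mohsen's blow-up [9]. Appendix A combines concatenation of paths, as in [3], with a contraction argument in the style of Sternberg [11]. The recent papers [7] and [12] treat different problems: terminal integrations of Lie algebroids, and holonomy groupoids for non-integrable $A$.

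**Conventions and notation:** $M$ is connected, of dimension $d\ge1$. For $d=0$ see [2, Prop. 4.7]. The Lie groupoid $G$ is Hausdorff; other Lie groupoids need not be. Diffeological spaces carry the D-topology, and subsets carry the subspace topology.

A **groupoid over $G$** is a diffeological groupoid $H\rightrightarrows M$ whose source fibers are connected diffeological spaces, together with a smooth morphism $H\to G$ covering $Id_M$. This morphism is always written $\Psi$. Such an $H$ is generated by any open neighborhood of $1_M$. Morphisms of groupoids over $G$ are smooth and commute with $\Psi$. A **covering** is a morphism which is a local diffeomorphism. Subgroupoids contain all units. A bisection **carries the identity** if $\Psi$ maps it into $1_M$. For a global bisection $\mathbf b$ we write $\mathbf b\cdot h=\mathbf b(\mathbf t(h))\,h$.

# 1 Background on integrals and local models

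## 1.1 Integrals

**Definition 1.1** ([2, Def. 4.1]). A groupoid $H$ over $G$ is an **integral** of $\mathcal B$ if it satisfies the following.

(I1) (*Holonomy-like.*) Some open neighborhood of $1_M$ has a generating set of plots $\mathcal X$ with this property. Let $\chi,\chi'\in\mathcal X$, and let $e,e'$ be smooth lifts to their domains of the unit section near a point $x$. Then there is a smooth map $k$, defined near $e'(x)$, with $\chi\circ k=\chi'$ and $k\circ e'=e$ near $x$.

(I2) $\mathcal B$ is the set of compactly supported sections of the form $\frac d{dt}|_0\Psi\circ\mathbf b_t$, where $\mathbf b_t$ is a smooth family of global bisections of $H$ with $\mathbf b_0=1_M$.

(I3) Every point has a neighborhood such that, for elements of $\mathcal B$ supported there, $\mathbf b_t$ can be chosen to be a 1-parameter group defined for small $t$.

(I4) The diffeology of $H$ is generated by plots which are open maps.

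(I5) (*Coarse injectivity.*) In some open neighborhood of $1_M$, every local bisection carrying the identity consists of units.

A diffeology is **generated by local subductions** if it has a generating set of plots $\chi$, covering the space, with the following property: every plot $p$ with $p(r_0)=\chi(u)$ lifts near $r_0$ to a smooth map sending $r_0$ to $u$. Such plots $\chi$ are open maps. Manifolds are generated by local subductions.

We use three facts about $\mathrm{Hol}$ from [2]. It is an integral (Thm. 4.19). It is generated by local subductions (Cor. 2.25). All of its local bisections carrying the identity consist of units (proof of Thm. 4.19).

## 1.2 Local models

For $\beta\in\mathcal B$, let $\exp(t\beta)$ be the global bisection of $G$ whose left translation is the time-$t$ flow of the right-invariant vector field $\overrightarrow\beta$. For a tuple $\beta=(\beta_1,\dots,\beta_m)$ in $\mathcal B$, put
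$$\mathbf e_\beta\colon\mathbb R^m\times M\to G,\qquad \mathbf e_\beta(\tau,y)=\exp(\tau_m\beta_m)\cdots\exp(\tau_1\beta_1)\cdot1_y .$$
Given $x\in M$, choose $\alpha_1,\dots,\alpha_n\in\mathcal B$ inducing a basis of $\mathcal B/I_x\mathcal B$. They generate $\mathcal B$ near $x$. Write $\lambda\cdot\alpha=\sum\lambda_i\alpha_i$ and
$$\varphi(\lambda,y)=\exp(\lambda\cdot\alpha)(y).$$

**Lemma 1.2.** There is a neighborhood $U=D\times V$ of $(0,x)$, with $D$ a ball centered at $0$, such that:

a) For each $\beta\in\mathcal B$ there is a vector field $Z_\beta$ on $U$, tangent to the fibers of $U\to V$, which is $\varphi$-related to $\overrightarrow\beta$. The fields $Z_i=Z_{\alpha_i}$ frame these fibers, and $Z_i(0,x)=\partial_{\lambda_i}$.

b) There is a diffeomorphism $\Theta$ from a neighborhood of $\{0\}\times V$ onto $U$, preserving $y$ and fixing $\{0\}\times V$, with $\varphi\circ\Theta=\mathbf e_\alpha$.

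c) For $(\lambda,y)\in U$, we have $\varphi(\lambda,y)=1_y$ if and only if $\lambda\cdot\alpha(y)=0$.

*Proof.* a) Near $(0,x)$ the map $\varphi$ is a bisubmersion, and the existence of $\varphi$-related fields $Z_\beta$ is part of that notion ([13]; see [2, Def. 1.3, Ex. 1.5 a)]). They are vertical because $\overrightarrow\beta$ is tangent to the source fibers. If $Z_i(0,y)=\sum_jc_{ij}(y)\partial_{\lambda_j}$, then $\alpha_i=\sum_jc_{ij}\alpha_j$ near $x$. Hence $c(x)$ is the identity matrix.

b) Put $\Theta(\tau,y)=\mathrm{Fl}^{Z_n}_{\tau_n}\circ\dots\circ\mathrm{Fl}^{Z_1}_{\tau_1}(0,y)$ and apply the inverse function theorem.

c) Let $X=\overrightarrow{\lambda\cdot\alpha}$. In a chart of $G$ at $1_x$,
$$\mathrm{Fl}^X_1(1_y)-1_y=\Big(\int_0^1 d\,\mathrm{Fl}^X_t(1_y)\,dt\Big)X(1_y).$$
The matrix is invertible for $(\lambda,y)$ near $(0,x)$. □

We call $(U,\varphi)$ a **model** at $x$.

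# 2 Families of bisections

Throughout this section, $H$ is a groupoid over $G$.

## 2.1 Based families

**Definition 2.1.** A **based family** at $x$ is the germ at $(0,x)$ of a smooth map $\mathbf b\colon\mathbb R^k\times M\to H$ with $\mathbf s\,\mathbf b(u,y)=y$ and $\mathbf b(0,y)=1_y$. Its **velocities** are the germs of sections $\partial_{u_j}(\Psi\mathbf b)(0,\cdot)$ of $A$. It **factors through** a based family $\mathbf c$ if $\mathbf b(u,y)=\mathbf c(\Lambda(u,y),y)$ for a smooth $\Lambda$ with $\Lambda(0,y)=0$.

**Remark 2.2.** Let $\chi$ be a plot and $e$ a lift of the unit section near $x$. Then $\mathbf s\chi$ is a submersion at $e(x)$. So there are coordinates in which $e(y)=(0,y)$ and $\chi$ is a based family. The unit section is nowhere locally constant, so every generating set contains a plot admitting such a lift.

**Theorem 2.3.** Assume that $H$ satisfies (I1)–(I3), and let $(U,\varphi)$ be a model at $x$. For every based family $\mathbf b$ of $H$ at $x$, the family $\Psi\mathbf b$ factors through $\varphi$.

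The proof is in Appendix A. It uses nothing from the rest of §2 or from later sections.

## 2.2 Rigidity

**Definition 2.4.** $H$ is **rigid** if the following holds for every interval $I$ and open set $V\subset M$. If $c\colon I\times V\to H$ is smooth, $\mathbf s\,c(t,y)=y$, and $\Psi c$ is independent of $t$, then $c$ is independent of $t$.

Suppose that $H$ is rigid, and that $c,c'\colon I\times V\to H$ are smooth maps with source $y$ and with the same image in $G$. If they agree for one value of $t$, then they agree for all $t$, as one sees by considering $c'^{-1}c$. In particular, *a based family of a rigid groupoid is determined by its image in $G$*.

**Lemma 2.5.** Condition (I5) implies rigidity.

*Proof.* Fix $(t_0,y_0)$. For $(t,y)$ near this point, $y\mapsto c(t_0,y)^{-1}c(t,y)$ is a bisection which carries the identity and lies in the neighborhood given by (I5). So $c$ is locally constant in $t$. □

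**Lemma 2.6.** Assume that $H$ is rigid, and that at each point the germ of some model lifts to a based family of $H$. Then for each $\beta\in\mathcal B$, the group $\exp(t\beta)$ lifts to a unique smooth 1-parameter group $\exp_H(t\beta)$, $t\in\mathbb R$. Every integral satisfies these assumptions.

*Proof.* The flow of $Z_\beta$ shows that $(t,y)\mapsto\exp(t\beta)(y)$ factors through $\varphi$. So it lifts to a based family near each $(0,x)$. Outside the support of $\beta$ we lift it by units. By rigidity and compactness of the support, these lifts glue on some $(-\epsilon,\epsilon)\times M$. Rigidity also gives the group law for small times, and uniqueness. Extend to all times by taking powers.

Let $H$ be an integral. It is rigid by Lemma 2.5. Cut off the $\alpha_i$ so that (I3) applies to them. The resulting 1-parameter groups lift $\exp(t\alpha_i)$, since a 1-parameter group of bisections of $G$ is determined by its velocity. Hence the germs of $\mathbf e_\alpha$ and of $\varphi=\mathbf e_\alpha\circ\Theta^{-1}$ lift. □

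# 3 The maximal integral

## 3.1 Construction

A **word** is a triple $(\beta,\tau,y)$ with $\beta\in\mathcal B^m$, $\tau\in\mathbb R^m$, $y\in M$ and $m\ge0$. Consider two moves on words.

(M1) Delete a pair $(\beta_i,\tau_i)$ with $\tau_i=0$.

(M2) Replace $(\beta,T(0,y),y)$ by $(\beta,T(1,y),y)$. Here $V$ is an open neighborhood of $y$, and $T\colon[0,1]\times V\to\mathbb R^m$ is a smooth map such that $\mathbf e_\beta(T(t,y'),y')$ is independent of $t$ for all $y'\in V$.

**Definition 3.1.** $\Pi$ is the quotient of $\coprod_\beta\mathbb R^m\times M$ by the equivalence relation generated by the moves, with the quotient diffeology. We write $\tilde{\mathbf e}_\beta\colon\mathbb R^m\times M\to\Pi$ for the quotient maps, and define $\Psi$ by $\Psi\circ\tilde{\mathbf e}_\beta=\mathbf e_\beta$.

Concatenation of composable words respects both moves. A word is inverted by reversing it, changing the signs of its times, and basing it at its target. Indeed, scaling all times in the concatenation of these two words to zero is a move (M2). So $\Pi$ is a diffeological groupoid. Scaling the times of a word shows that the source fibers are connected.

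By (M2), $\Pi$ is rigid. For a single section $\beta$, it follows that $\exp_\Pi(t\beta):=\tilde{\mathbf e}_\beta(t,\cdot)$ is a 1-parameter group. The global bisections $\tilde{\mathbf e}_\beta(\tau,\cdot)$ pass through all points of $\Pi$, and left translation by them is a diffeomorphism.

A model lifts to $\tilde\varphi:=\tilde{\mathbf e}_\alpha\circ\Theta^{-1}\colon U\to\Pi$. By rigidity, wherever the flow is defined,
$$\tilde\varphi\big(\mathrm{Fl}^{Z_\beta}_t(u)\big)=\exp_\Pi(t\beta)\cdot\tilde\varphi(u).\tag{3.1}$$

**Proposition 3.2.** If $H$ satisfies the assumptions of Lemma 2.6, there is a unique morphism $\pi\colon\Pi\to H$. If $H$ is an integral, every based family of $H$ at $x$ factors through $\pi\tilde\varphi$, for any model at $x$.

*Proof.* Send $(\beta,\tau,y)$ to $\exp_H(\tau_m\beta_m)\cdots\exp_H(\tau_1\beta_1)\cdot1_y$. This respects (M1), and it respects (M2) by rigidity. Any morphism sends $\exp_\Pi$ to $\exp_H$, which gives uniqueness. The last assertion follows from Theorem 2.3 and rigidity. □

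## 3.2 Local structure

**Proposition 3.3.** Let $(U,\varphi)$ be a model at $x$.

a) Every based family of $\Pi$ at $x$ factors through $\tilde\varphi$.

b) If $u\in U$ and $p$ is a plot of $\Pi$ with $p(r_0)=\tilde\varphi(u)$, then $p$ lifts near $r_0$ to a smooth map into $U$ sending $r_0$ to $u$. In particular, $\tilde\varphi$ is open.

c) $K\cap\tilde\varphi(U)\subset1_M$.

*Proof.* a) Map the family to the integral $\mathrm{Hol}$, apply Theorem 2.3, and use that $\Pi$ is rigid.

b) Call the germ of a plot $p$ at $r_0$ *small* if $p(r)=\tilde{\mathbf e}_\beta(T(r),\mathbf sp(r))$ for some tuple $\beta$ and some smooth $T$ with $T(r_0)=0$. Products, inverses and pullbacks of small germs are small. Based families are small by a).

The map $(\tau,y)\mapsto\tilde{\mathbf e}_\beta(\tau,y)\,\tilde{\mathbf e}_\beta(\tau_0,y)^{-1}$ is a based family in the variables $\tau-\tau_0$ and $\mathbf t\,\mathbf e_\beta(\tau_0,y)$. Hence, for arbitrary smooth maps $T$ and $y$,
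$$\tilde{\mathbf e}_\beta(T(r),y(r))\;\tilde{\mathbf e}_\beta(T(r_0),y(r))^{-1}\quad\text{is small at }r_0.\tag{3.2}$$

Claim: *If $p(r_0)$ is a unit, then $p$ is small at $r_0$.*

*Proof of claim:* We first show that if $(\beta,\tau,y_0)$ and $(\beta',\tau',y_0)$ are equivalent words, then
$$y\mapsto\tilde{\mathbf e}_\beta(\tau,y)\,\tilde{\mathbf e}_{\beta'}(\tau',y)^{-1}$$
is small at $y_0$. It suffices to treat a single move, and (M1) is trivial. For (M2) we have $\tilde{\mathbf e}_\beta(T(0,y),y)=\tilde{\mathbf e}_\beta(T(1,y),y)$ for all $y\in V$. Apply (3.2) at $y_0$ to both sides.

Now write $p(r)=\tilde{\mathbf e}_\beta(T(r),y(r))$ near $r_0$. The word $(\beta,T(r_0),y(r_0))$ is equivalent to an empty word, so $\tilde{\mathbf e}_\beta(T(r_0),y(r))$ is small. By (3.2), so is $p$. △

Let $u=(\lambda_0,y_0)$. Apply the claim to $p(r)\,\tilde\varphi(\lambda_0,\mathbf sp(r))^{-1}$. We get
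$$p(r)=\exp_\Pi(T_m(r)\beta_m)\cdots\exp_\Pi(T_1(r)\beta_1)\cdot\tilde\varphi(\lambda_0,\mathbf sp(r)),\qquad T(r_0)=0 .$$
By (3.1), applying the corresponding flows to $(\lambda_0,\mathbf sp(r))$ gives the required lift.

c) Take a bisection carrying the identity through a point of $\tilde\varphi(U)$. By b) it is locally $y\mapsto\tilde\varphi(\lambda(y),y)$. Lemma 1.2 c) gives $\lambda(y)\cdot\alpha(y)=0$, so $\varphi(t\lambda(y),y)=1_y$ for all $t\in[0,1]$. By rigidity, $\tilde\varphi(\lambda(y),y)=1_y$. □

The next lemma will be our way of verifying the first three axioms.

**Lemma 3.4.** Let $\pi\colon\Pi\to H$ be a morphism such that every based family of $H$ is the image of a based family of $\Pi$. Then $H$ satisfies (I1)–(I3).

*Proof.* By Prop. 3.3 a), the velocities of based families of $H$ are smooth combinations of local generators of $\mathcal B$. With a partition of unity, this gives one inclusion in (I2). The groups $\pi\exp_\Pi(t\beta)$ give the other inclusion, and (I3).

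For (I1), let $\mathcal X$ consist of the plots
$$\chi_p(\lambda,r)=\pi\tilde\varphi(\lambda,\mathbf tp(r))\;p(r),\qquad\lambda\in D,\tag{3.3}$$
where $D\times V$ is a model and $p$ is a plot of $H$ with target in $V$. They generate, since $p=\chi_p(0,\cdot)$.

Let $e(y)=(\lambda(y),r(y))$ lift the unit section to $\chi_p$ near a point $x'$. Given a tuple $\beta$, define $\lambda(\tau,y)$ by
$$\big(\lambda(\tau,y),\mathbf tp(r(y))\big)=\mathrm{Fl}^{Z_{\beta_m}}_{\tau_m}\circ\dots\circ\mathrm{Fl}^{Z_{\beta_1}}_{\tau_1}\big(\lambda(y),\mathbf tp(r(y))\big).$$
By (3.1), the map $(\tau,y)\mapsto(\lambda(\tau,y),r(y))$ lifts $\pi\tilde{\mathbf e}_\beta$ to $\chi_p$, and it equals $e$ at $\tau=0$. Any other pair $(\chi',e')$ is a based family at $x'$ by Remark 2.2, so it factors through some $\pi\tilde{\mathbf e}_\beta$. Composing gives the map $k$ in (I1). □

**Theorem 3.5.** $\Pi$ is an integral generated by local subductions. It is a topological groupoid, and its source fibers are simply connected.

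*Proof.* Lemma 3.4 gives (I1)–(I3). By Prop. 3.3 b), the left translates of the maps $\tilde\varphi$ are generating local subductions, which gives (I4). Prop. 3.3 c) gives (I5), with the neighborhood $\mathring\Pi=\bigcup\tilde\varphi(U)$.

These translates are open maps with submersive source. So their fiber products are manifolds, which map openly to $\Pi\times_M\Pi$ and cover it. Multiplication is smooth on each of them, hence continuous on $\Pi\times_M\Pi$.

A word $(\beta,\tau,y)$ and a path from $0$ to $\tau$ in $\mathbb R^m$ give a path in $\mathbf s^{-1}(y)$ starting at $1_y$. Its homotopy class with fixed endpoints depends only on the word, and the moves do not change this class. So the class depends only on the endpoint.

Every smooth path $c$ in $\mathbf s^{-1}(y)$ starting at $1_y$ is homotopic to one of these. Indeed, by the claim in Prop. 3.3 and compactness, we can cut $[0,1]$ into intervals on each of which $c(t)=\tilde{\mathbf e}_\beta(T(t),\mathbf tc(t_0))\,c(t_0)$, where $t_0$ is an endpoint and $T(t_0)=0$. Concatenate the corresponding words or their inverses. □

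# 4 Classification of integrals

## 4.1 Admissible subgroupoids

Note that $K$ is a normal subgroupoid of $\Pi$. Indeed, bisections carrying the identity are stable under products, inverses and conjugation by global bisections.

**Proposition 4.1.** Let $H$ be an integral. Then $\pi\colon\Pi\to H$ is open and surjective, and $N=\ker\pi$ is admissible. Hence $\Pi/N\to H$ is a smooth homeomorphism.

*Proof.* By (I4) and Remark 2.2, there is a based family $\chi$ of $H$ at $x$ which is an open map. By Prop. 3.2 it is the image of a based family of $\Pi$. So $\pi$ maps neighborhoods of $1_x$ to neighborhoods of $1_x$. Left translation shows that $\pi$ is open. Its image is an open subgroupoid, hence all of $H$.

For $W\subset\Pi$ open, $\mathbf s(W\cap N)=\{y:1_y\in\pi(W)\}$ is open. Let $\mathring H$ be the neighborhood in (I5). If $k\in K$ and $\pi(k)\in\mathring H$, then $\pi(k)$ lies on a local bisection of $\mathring H$ carrying the identity, so $k\in N$. Therefore $NK\cap\pi^{-1}(\mathring H)=N$. □

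**Definition 4.2.** Consider the smooth 1-parameter groups $(\mathbf b_t)_{t\in\mathbb R}$ of global bisections of $H$ which are trivial outside a compact subset of $M$. The **strong diffeology** of $H$ is the smallest groupoid diffeology for which all the maps $(t,y)\mapsto\mathbf b_t(y)$ are smooth. An integral is **strong** if this is its diffeology.

For an integral these groups are the $\exp_H(t\beta)$, by (I2) and Lemma 2.6. So the strong diffeology of $H$ is the quotient diffeology of $\Pi/\ker\pi$.

**Proposition 4.3.** If $N$ is admissible, then $\Pi/N$ is a strong integral and a topological groupoid.

*Proof.* Let $\pi$ be the quotient map. A based family of $\Pi/N$ lifts to a germ $\tilde{\mathbf b}$ with $\tilde{\mathbf b}(0,y)\in N$. Then $\tilde{\mathbf b}(u,y)\,\tilde{\mathbf b}(0,y)^{-1}$ is a based lift. So Lemma 3.4 gives (I1)–(I3).

Let $W\subset\Pi$ be open. Then $WN$ is the projection to $\Pi$ of the open set $\{(g,n):gn^{-1}\in W\}$ of $\Pi\times_{\mathbf s,\mathbf s}N$. This projection is a base change of the open map $\mathbf s|_N$, so $WN$ is open. Hence $\pi$ is open. With Theorem 3.5, this gives (I4) and the continuity of multiplication.

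Choose an open $W\subset\Pi$ with $W\cap NK=N$. A bisection in $\pi(W)$ carrying the identity lifts locally to a bisection in $K$. If $k$ lies on the lift, then $kn\in W$ for some $n\in N$. So $kn\in W\cap NK=N$, and $k\in N$. This proves (I5). □

*Proof of Theorem A i)–iii).* Items i) and ii) follow from Theorem 3.5 and Propositions 3.2, 4.1 and 4.3. Different subgroupoids give non-isomorphic integrals because $\pi$ is unique.

For iii), consider the subsets $S$ of $\ker(\Pi\to G)$ for which $\mathbf s\colon S\to M$ is open. This class contains $K$. It is stable under unions, inversion and conjugation by global bisections. It is also stable under products, because $S\times_MS'\to M$ is open and multiplication is continuous.

So its largest member $N_{\max}$ is a normal subgroupoid containing $K$. It is therefore admissible, and it contains every admissible subgroupoid. Thus every strong integral has a unique morphism onto $\Pi/N_{\max}$. □

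## 4.2 Coverings of the holonomy groupoid

The next statement contains Theorem A iv).

**Theorem 4.4.** We have $\mathrm{Hol}=\Pi/K$. For a groupoid $H$ over $G$, the following are equivalent.

a) $H$ is an integral generated by local subductions.

b) $H\cong\Pi/N$ for a normal subgroupoid $N$ of $\Pi$ which is an open subset of $K$.

c) There is a covering $H\to\mathrm{Hol}$.

d) $H$ is an integral admitting a morphism to $\mathrm{Hol}$.

*Proof.* a) ⇒ b). By Remark 2.2, one of the generating local subductions is a based family at $x$. By Prop. 3.2 it is the image of a based family of $\Pi$. So every plot of $H$ through $1_x$ lifts locally to a plot of $\Pi$ through $1_x$. By translation, plots lift through any prescribed point.

In particular $H=\Pi/N$, where $N=\ker\pi$. Lifting the unit section through a point of $N$ shows that $N\subset K$. By admissibility, $N$ is open in $NK=K$.

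This applies to $\mathrm{Hol}$. The kernel of $\Pi\to\mathrm{Hol}$ also contains $K$, by the last fact in §1.1. Hence $\mathrm{Hol}=\Pi/K$.

b) ⇒ a) and c). The subgroupoid $N$ is a union of local bisections, so it is admissible. We show that the open map $\pi\colon\Pi\to\Pi/N$ is a local diffeomorphism.

Every point of $\Pi$ has a neighborhood $W$ with $W^{-1}W\subset\mathring\Pi$. By Prop. 3.3 c), $\pi$ is injective on $W$. Plots of $\Pi/N$ lift through any prescribed point, since a given lift can be multiplied on the right by a local bisection in $N$. So $(\pi|_W)^{-1}$ is smooth.

Now a) follows from Theorem 3.5. Applying the same argument to $K$ gives c).

c) ⇒ d). Let $f$ be the covering. Around each $1_x$ choose an open set on which $f$ is injective, and which contains $1_{\mathbf s(h)}$ whenever it contains $h$. A bisection carrying the identity is mapped by $f$ to units. So the union of these sets satisfies (I5).

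Based families of $H$ and of $\mathrm{Hol}$ correspond bijectively under $f$. So Prop. 3.2 and Lemma 3.4 apply, and give (I1)–(I3). Condition (I4) pulls back along local diffeomorphisms.

d) ⇒ b). Let $f$ be the morphism and $N=\ker\pi$. By uniqueness, $f\pi$ is the projection to $\Pi/K$. So $N\subset K$, and $N$ is open in $K$. Let $j\colon\Pi/N\to H$ be the smooth homeomorphism of Prop. 4.1. Then $fj$ is a covering, and locally $j^{-1}=(fj)^{-1}\circ f$. So $j^{-1}$ is smooth. □

## 4.3 The integrals of wide Lie subalgebroids

**Theorem 4.5.** If $\mathcal B$ is regular, every integral $H$ is a Lie groupoid.

*Proof.* In a model, the $\alpha_i$ form a local frame of the subbundle $B$. So $\varphi$ is an immersion at $(0,x)$, and we may assume that it is an embedding.

The map $\pi\tilde\varphi\colon U\to H$ is open by Propositions 3.3 and 4.1. It is injective because $\Psi\pi\tilde\varphi=\varphi$. Its inverse is $\varphi^{-1}\circ\Psi$, which is smooth. So $\pi\tilde\varphi$ is a diffeomorphism onto an open subset of $H$.

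Since $\pi$ is onto, the left translates of these maps form an atlas of $H$. In this atlas, $\mathbf s$ is a projection. □

# 5 Integrals in the singular case

## 5.1 Singular points and the graph

Let $F_y\subset T_yM$ be the tangent space at $y$ to the leaf of the singular foliation $\rho(\mathcal B)$, where $\rho$ is the anchor. The flows of a singular foliation preserve it [1, Prop. 1.6]. Applied on $M$, this shows that the flows of $\rho(\mathcal B)$ preserve $F$. Applied on $G$, it shows that
$$\operatorname{rk}(y)=\dim\{\beta(y):\beta\in\mathcal B\}$$
is constant along leaves.

**Lemma 5.1.** Suppose that $\mathcal B$ is not regular. Then there are a point $x$ with $F_x\ne T_xM$, a model at $x$, a linear subspace $Q\subset\mathbb R^n$, and a vector $\mu\notin Q$ with $\mu\cdot\alpha(x)=0$, such that for every admissible $N$
$$\tilde\varphi(\lambda,x)\in N\ \Longrightarrow\ \lambda\in Q .$$

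*Proof.* If $\operatorname{rk}$ were constant, the values of $\mathcal B$ would form a subbundle with local frames in $\mathcal B$, and $\mathcal B$ would be regular. Since $\operatorname{rk}$ is lower semicontinuous, there is a sequence $y_\nu\to x$ with $\operatorname{rk}(y_\nu)>\operatorname{rk}(x)$. So the leaf of $x$ is not open.

The space $Q_y=\{\lambda:\lambda\cdot\alpha(y)=0\}$ has dimension $n-\operatorname{rk}(y)$ for $y$ near $x$. After passing to a subsequence, $Q_{y_\nu}$ converges to a proper subspace $Q$ of $Q_x$. Take $\mu\in Q_x\setminus Q$.

Let $\tilde\varphi(\lambda,x)\in N$. Since $\tilde\varphi$ and $\mathbf s|_N$ are open, there are $\lambda_\nu\to\lambda$ with $\tilde\varphi(\lambda_\nu,y_\nu)\in N$ for large $\nu$. Lemma 1.2 c) gives $\lambda_\nu\in Q_{y_\nu}$, so $\lambda\in Q$. □

The **graph** of $\mathcal B$ is the image of $\mathrm{Hol}\to G$, with the quotient diffeology.

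**Corollary 5.2.** An integral with injective $\Psi$ exists if and only if $\mathrm{Hol}\to G$ is injective, and then $\mathcal B$ is regular. In particular, the graph is an integral if and only if it coincides with $\mathrm{Hol}$.

*Proof.* For such an integral, $N=\ker\pi$ is the whole kernel of $\Pi\to G$. If $\mathcal B$ were not regular, $N$ would contain $\tilde\varphi(\epsilon\mu,x)$ for small $\epsilon>0$, contradicting Lemma 5.1. So $\mathcal B$ is regular, and $N\subset K$ by Theorems 4.5 and 4.4. Hence $\Pi/K\to G$ is injective. The converse is clear. □

For example, the graph of the circle foliation of the Möbius band, mentioned in [2, §4.3] as a possible non-smooth integral, is not an integral.

## 5.2 Enlarging the diffeology

Take the foliation of $\mathbb R$ generated by $y\partial_y$, so that $\mathrm{Hol}=\mathbb R\ltimes\mathbb R$. The map
$$(\lambda,v)\mapsto(\lambda+|v|,\ ve^{-1/v^2})$$
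is open and has smooth source and target, but it is not smooth. We shall add plots of this kind. The point is to do so compatibly with both multiplication and (I4).

**Theorem 5.3.** Suppose that $\mathcal B$ is not regular, and let $H=\Pi/N$ be a strong integral. There is a diffeology $\mathcal D$ on $H$, strictly containing the given one, such that $(H,\mathcal D)$ is an integral.

*Proof.* Take $x,Q,\mu$ as in Lemma 5.1 and put $\gamma=\mu\cdot\alpha$, so that $\gamma(x)=0$. Use coordinates on $M$ centered at $x$. *Flat* will mean vanishing together with all derivatives.

Call a germ at $r_0$ of a map to $H$ *ordinary* if it is the germ of a plot of $H$. Call it *elementary* if it has the form
$$p(r)=\exp_H\big(\pm|h(r)|\,\gamma\big)\big(Y(r,h(r))\big).\tag{5.1}$$
Here $h$ is a smooth germ with values in some $\mathbb R^l$ and $h(r_0)=0$, and $Y(r,w)\in\mathbb R^d$ is a smooth germ which is flat along $\{w=0\}$. At a point near $r_0$, the map (5.1) is elementary if $h$ vanishes there, and ordinary otherwise.

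Let $\mathcal D$ consist of the maps whose germ at every point is a finite product of ordinary and elementary germs. This is a diffeology, and it is closed under products.

Claim 1: *$(H,\mathcal D)$ is a groupoid over $G$ with the same topology as $H$.*

*Proof of claim:* Suppose that $f(t,y)$ is smooth and $f(t,0)=0$. Then $f(\pm|w|,Y(r,w))$ is smooth and flat along $\{w=0\}$. To see this, write $f=\sum y_if_i$. For $w\neq 0$, each derivative of $f_i(\pm|w|,Y)$ is bounded by a power of $1/|w|$. Each derivative of $Y_i$ decays faster than all powers of $|w|$.

Since $\exp(t\gamma)(x)=1_x$, this applies to $f(t,y)=\exp(t\gamma)(y)$, in a chart centered at $1_x$. So $\Psi p$ is smooth for elementary $p$. It also applies to the flow $f$ of $\rho(\gamma)$. This shows that $p^{-1}$ is elementary, with the opposite sign and with $Y$ replaced by $f(\pm|w|,Y)$.

All maps in $\mathcal D$ are continuous, since $H$ is a topological groupoid. So the topology is unchanged. △

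Claim 2: *If $p\in\mathcal D$ and $\mathbf sp$ is a submersion at $r_0$, then $p$ is ordinary at $r_0$.*

*Proof of claim:* For an ordinary germ $q(r)=\pi\tilde{\mathbf e}_\beta(T(r),y(r))$, if $\mathbf sq$ is transverse to $F$ then so is $\mathbf tq$. Indeed, the flows involved preserve $F$, and varying $T$ moves the target along $F$. The source of an elementary germ is never transverse to $F$: it has value $x$ and derivative zero, and $F_x\ne T_xM$.

Write $p=p_m\cdots p_1$. By induction, starting from $p_1$, each factor has source transverse to $F$ and is ordinary. △

So $(H,\mathcal D)$ has the same based families and the same local bisections as $H$. Lemma 3.4 gives (I1)–(I3), and (I5) is inherited from $H$. The next claim prepares (I4).

Claim 3: *Every $p\in\mathcal D$ is, near any $r_0$, of the form $\hat p(\cdot,0)$, where $\hat p(r,v)$ belongs to $\mathcal D$ and $\mathbf s\hat p$ is an open map.*

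*Proof of claim:* Let $\theta(v)=e^{-1/|v|^2}v$. This is a smooth homeomorphism of $\mathbb R^d$ which is flat at $0$. Let $q$ be an ordinary or elementary germ, and let $y(r,v)$ be a smooth germ with $y(r,0)=\mathbf sq(r)$. We construct a germ $\hat q$ of the same type with
$$\hat q(r,0)=q(r),\qquad\mathbf s\hat q(r,v)=y(r,\theta(v)).$$
If $q=\pi\tilde{\mathbf e}_\beta(T,\mathbf sq)$, take $\hat q(r,v)=\pi\tilde{\mathbf e}_\beta(T(r),y(r,\theta(v)))$. If $q$ is given by (5.1), use the same formula with
$$\hat h(r,v)=(h(r),v),\qquad\hat Y(r,v;w,w')=Y(r,w)+y(r,\theta(w'))-y(r,0).$$
The map $\hat Y$ is flat along $\{w=0,\ w'=0\}$, as required.

Now let $p=p_m\cdots p_1$. Apply the construction to $p_1$, with $y(r,v)=\mathbf sp(r)+v$ in a chart. Then apply it to $p_2$, with $y=\mathbf t\hat p_1$, and form $\hat p_2(r,v)\,\hat p_1(r,\theta(v))$. Continue, always taking for $y$ the target of the product constructed so far. The result satisfies $\mathbf s\hat p(r,v)=\mathbf sp(r)+\theta^m(v)$, which is an open map. △

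The plot $\chi_{\hat p}$ defined by (3.3) lies in $\mathcal D$, and $p$ factors through it near $r_0$. If $\mathcal O$ is the domain of $\hat p$, then $\chi_{\hat p}$ is the composition
$$U\times_{\mathbf s,\mathbf t\hat p}\mathcal O\longrightarrow H\times_{\mathbf s,\mathbf t\hat p}\mathcal O\longrightarrow H\times_{\mathbf s,\mathbf s\hat p}\mathcal O\longrightarrow H .$$
The middle map is the homeomorphism $(g,o)\mapsto(g\,\hat p(o),o)$. The other two are base changes of the open maps $\pi\tilde\varphi$ and $\mathbf s\hat p$. So $\chi_{\hat p}$ is open, and $(H,\mathcal D)$ is an integral.

It remains to show that $\mathcal D$ is strictly larger. The curve $t\mapsto\exp_H(|t|\gamma)(x)$ is elementary at $0$. Suppose that it is ordinary. Then it has a smooth lift $c(t)$ in $\Pi$. Replacing $c(t)$ by $c(t)c(0)^{-1}$, we may assume that $c(0)=1_x$.

By Prop. 3.3 b), $c(t)=\tilde\varphi(\lambda(t),x)$ with $\lambda$ smooth and $\lambda(0)=0$. Using (3.1) with $Z_\gamma=\sum\mu_iZ_i$, we get
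$$N\ni\exp_\Pi(-|t|\gamma)\cdot c(t)=\tilde\varphi\big(t\lambda'(0)-|t|\mu+O(t^2),\,x\big).$$
Apply Lemma 5.1, divide by $|t|$, and let $t\to0^\pm$. Both vectors $\pm\lambda'(0)-\mu$ lie in $Q$. So $\mu\in Q$, a contradiction. □

*Proof of Theorem B.* If $\mathcal B$ is regular, Theorem 4.5 gives b). The integrals are then those of Moerdijk–Mrčun, by [2, Rem. 4.18]. Theorem 4.4 gives b) ⇒ c) ⇒ d). Theorem 5.3, applied to $\mathrm{Hol}$, gives d) ⇒ a). It also gives the last assertion. □

**Remark 5.4.** Question I therefore has a positive answer for regular $\mathcal B$, and a negative answer for every other projective $\mathcal B$.

## 5.3 An integral below the holonomy groupoid

Smoothness and minimality can fail even among strong integrals.

**Example 5.5.** Let $M=\mathbb R^2\times(\mathbb R/\mathbb Z)\times\mathbb R$, with coordinates $(a,b,\vartheta,z)$, and let $G=M\times M$. Let $\mathcal B$ be generated by the commuting vector fields
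$$X_1=\partial_\vartheta+a^3\partial_z,\qquad X_2=(a^2+b^2)\partial_z .$$
They are independent outside $\Sigma=\{a=b=0\}$. So $\mathcal B$ is projective, and $L=\mathbb R^2\ltimes M$ is a smooth integral [2, Lemma 4.12]. By Theorem 4.4, $\pi\colon\Pi\to L$ is a covering.

Outside $\Sigma$, the isotropy of $L$ is generated by
$$\omega=\Big(1,\,-\frac{a^3}{a^2+b^2}\Big).$$
Setting $\omega=(1,0)$ on $\Sigma$ gives a continuous section of the isotropy. It is constant along leaves, and it is not differentiable at any point of $\Sigma$.

Since $\Sigma$ has codimension two, a smooth section of the isotropy near a point of $\Sigma$ is a fixed integer multiple of $\omega$. So it is zero. Hence $\pi(K)$ equals $\mathbb Z\omega$ outside $\Sigma$, and is trivial over $\Sigma$.

The normal subgroupoid $N=\pi^{-1}(\mathbb Z\omega)$ therefore strictly contains $K$. Its source map is open, because $\mathbb Z\omega$ is a union of continuous sections. So $N$ is admissible, and $L/\mathbb Z\omega$ is a strong integral which is a proper quotient of $\mathrm{Hol}$. By Theorem 4.4, it is not a Lie groupoid and has no morphism to $\mathrm{Hol}$.

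# A The proof of Theorem 2.3

Fix $H$ satisfying (I1)–(I3) and a model at $x$. All families are germs at $(0,x)$.

Cutting off the $\alpha_i$ does not change the germ of $\varphi$. So by (I3) we may assume that $\exp(t\alpha_i)$ lifts to $H$ for small $t$. Multiplying these lifts gives a smooth family of global bisections $\mathbf a_\lambda$ of $H$, with $\mathbf a_0=1_M$ and $\Psi\mathbf a_\lambda=\mathbf e_\alpha(\lambda,\cdot)$.

## A.1 Controls

Choose $\alpha_{n+1},\dots,\alpha_{n'}\in\Gamma_c(A)$ forming a frame of $A$ near $x$. Put
$$\mathbb L=L^1([0,1],\mathbb R^{n'})\ \supset\ \mathbb L_0=L^1([0,1],\mathbb R^n).$$
For $\xi\in\mathbb L$, let $E(\xi,y)$ be the value at time 1 of the solution of
$$\dot g=\sum_i\xi_i(t)\,\overrightarrow{\alpha_i}(g),\qquad g(0)=1_y .$$
The map $E$ is smooth near $(0,x)$, by the implicit function theorem applied to the integral equation. We say that $\xi$ **represents** $g\in G$ if $E(\xi,\mathbf s(g))=g$.

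**Lemma A.1.**

a) If $g=g_m^{\pm1}\cdots g_1^{\pm1}$ and $\xi_b$ represents $g_b$, then $\sum_bJ_b\xi_b$ represents $g$. Here the $J_b\colon\mathbb L\to\mathbb L$ are norm-preserving linear maps which preserve $\mathbb L_0$ and depend only on $m$ and the signs.

b) A based family of $G$ which is represented by a smooth map $\Xi(u,y)\in\mathbb L_0$, with $\Xi(0,y)=0$, factors through $\varphi$.

c) A based family of $G$ with zero velocities is represented by a smooth map $\Xi(u,y)=O(|u|^2)$ with values in $\mathbb L$. If the family factors through $\varphi$, one can take $\Xi$ with values in $\mathbb L_0$.

*Proof.* a) The inverse of an arrow is represented by $-\xi(1-t)$. A product is represented by placing $m\,\xi_b(mt-b+1)$ on the $b$-th of $m$ equal subintervals.

b) Solve the same equation in $U$, with $Z_i$ in place of $\overrightarrow{\alpha_i}$, starting from $(0,y)$.

c) For constant controls in the last $n'-n$ components, $E$ is a local diffeomorphism onto a neighborhood of $1_x$. This gives the first assertion.

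Now let the family be $\varphi(\Lambda(u,y),y)$, and write $\Lambda=\Lambda_1(y)u+\Lambda_2(u,y)$ with $\Lambda_2=O(|u|^2)$. The velocities vanish, so $(\Lambda_1(y)u)\cdot\alpha(y)=0$. Hence $\varphi$ maps the path
$$t\mapsto\big(\Lambda_1(y)u+t\Lambda_2(u,y),\,y\big)$$
to a path from $1_y$ to $\varphi(\Lambda(u,y),y)$. Let $\Xi$ be given by the components of its derivative in the frame $Z_1,\dots,Z_n$. □

## A.2 A functional equation

**Lemma A.2.** There is a based family $\mathbf r(w,y)$ of $H$, with $w\in\mathbb R^k$ and with zero velocities, such that every based family of $H$ has the form
$$\mathbf a_{\ell(u,y)}\cdot\mathbf r(\kappa(u,y),y)$$
for smooth maps $\ell,\kappa$ vanishing at $u=0$.

*Proof.* By Remark 2.2, some $\chi\in\mathcal X$ is a based family at $x$. Any based family $\mathbf b$ can be written as $\chi'\circ h$ with $\chi'\in\mathcal X$. Applying (I1) to the lift $e'=h(0,\cdot)$ shows that $\mathbf b$ factors through $\chi$.

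The velocities of $\chi$ are germs of elements of $\mathcal B$. To see this, take a cutoff function $\eta$ equal to 1 near $x$, and $w\in\mathbb R^k$. Apply (I2) to $y\mapsto\chi(t\eta(y)w,y)$, extended by units, which is a global bisection for small $t$.

Write the $j$-th velocity as $\sum_if_{ij}\alpha_i$, and put $\mathbf r(w,y)=\mathbf a_{f(y)w}^{-1}\cdot\chi(w,y)$. Then $\mathbf r$ has zero velocities, and $\chi(w,y)=\mathbf a_{f(y)w}\cdot\mathbf r(w,y)$. □

We may assume that $k\ge1$. Put $R=\Psi\mathbf r$ and $z=(w,y)$. The next lemma uses that arbitrarily long products of copies of $\mathbf r$ are described by only $k$ parameters $\kappa$.

**Lemma A.3.** There are finitely many smooth germs $\sigma_a=(\sigma_a',\sigma_a'')$ of self-maps of $\mathbb R^k\times M$, fixing $\{0\}\times M$ pointwise, and a smooth $\mathbb L_0$-valued germ $\zeta(z)=O(|w|^2)$, such that:

i) $\sum_a\|\partial_w\sigma_a'(0,x)\|^2\le\frac12$.

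ii) $R(z)$ is a product, with fixed order and signs, of the arrows $R(\sigma_a(z))^{\pm1}$, each taken once, and of one arrow represented by $\zeta(z)$.

*Proof.* Let $m=3k^2$. For $w_1,\dots,w_m\in\mathbb R^k$, put $y_1=y$ and $y_{a+1}=\mathbf t\,\mathbf r(w_a,y_a)$. By Lemma A.2,
$$\mathbf r(w_m,y_m)\cdots\mathbf r(w_1,y_1)=\mathbf a_\ell\cdot\mathbf r(\kappa,y),\tag{A.1}$$
where $\ell$ and $\kappa$ are smooth functions of $(w_1,\dots,w_m,y)$. Let $L_a=\partial_{w_a}\kappa(0,x)$, a $k\times k$ matrix.

Let $P$ be the orthogonal projection of $\mathbb R^m$ onto $\{c:\sum c_aL_a=0\}$. Its trace is at least $m-k^2$, so some diagonal entry satisfies $P_{jj}\ge\frac23$. Let $c$ be the $j$-th column of $P$ divided by $P_{jj}$. Then $|c|^2=1/P_{jj}$, and therefore
$$\sum_ac_aL_a=0,\qquad c_j=1,\qquad\sum_{a\ne j}c_a^2\le\tfrac12 .$$
Substitute $w_a=c_aw$ in (A.1) and apply $\Psi$. With $y'=\mathbf tR(\kappa,y)$, we obtain
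$$R(c_mw,y_m)\cdots R(c_1w,y_1)=\mathbf e_\alpha(\ell,y')\,R(\kappa,y),\tag{A.2}$$
where now $\kappa(0,y)=0$ and $\partial_w\kappa(0,x)=0$.

Since $R$ has zero velocities, $y_a$ and $y'$ are equal to $y+O(|w|^2)$. So each of $(w,y_a)$ and $(w,y')$ is a system of coordinates. All the factors $R$ in (A.2) are $1_y+O(|w|^2)$ in a chart, hence so is $\mathbf e_\alpha(\ell,y')$. In the coordinates $(w,y')$, this last arrow is therefore a based family with zero velocities, and it factors through $\varphi$. Lemma A.1 c) provides $\zeta$.

Finally, use the coordinates $z=(w,y_j)$ and solve (A.2) for its $j$-th factor, which is $R(z)$. Take $\sigma_a(z)=(c_aw,y_a)$ for $1\le a\le m$ with $a\ne j$, and $\sigma_0(z)=(\kappa,y)$. □

## A.3 Iteration

For a finite sequence of indices $I=(a_1,\dots,a_\nu)$, put $\sigma_I=\sigma_{a_\nu}\circ\dots\circ\sigma_{a_1}$.

**Lemma A.4.** The point $(0,x)$ has arbitrarily small neighborhoods $\Omega$, each mapped into itself by every $\sigma_a$, with the following property. If $f$ is a smooth map from a neighborhood of $\overline\Omega$ to a Banach space and $f=O(|w|^2)$, then
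$$\sum_I\|f\circ\sigma_I\|_{C^r(\Omega)}<\infty\quad\text{for every }r.$$

*Proof.* In coordinates centered at $x$, write
$$\sigma_a(w,y)=\big(S_a(z)w,\ y+T_a(z)w\big)$$
with smooth matrix functions $S_a$ and $T_a$. By Lemma A.3 i), there are numbers $q_a>0$ with $\sum q_a^2<1$ and $\|S_a\|\le q_a$ near the origin. Choose $C_0>0$ with $\|T_a\|\le C_0(1-q_a)$ there.

For the norm $|y|+C_0|w|$, the linear maps $(w',y')\mapsto(S_a(z)w',\,y'+T_a(z)w')$ have norm at most 1. So a small ball $\Omega$ for this norm is mapped into itself by every $\sigma_a$. Moreover $\|d\sigma_a(z)\|\le1+C|w|$ on $\Omega$.

Fix $I$, and put $z_0=z$ and $z_i=(w_i,y_i)=\sigma_{a_i}(z_{i-1})$. All constants below are independent of $I$ and $z$. Since $|w_i|$ decays geometrically, all products of consecutive matrices $d\sigma_{a_i}(z_{i-1})$ are uniformly bounded.

For $r\ge2$, the derivative $d^rz_i$ is $d\sigma_{a_i}(z_{i-1})\,d^rz_{i-1}$ plus a polynomial, with bounded coefficients, in the lower derivatives of $z_{i-1}$. By induction on $r$, the norm $\|z_i\|_{C^r}$ grows at most polynomially in $i$.

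Next we have
$$w_\nu=S_{a_\nu}(z_{\nu-1})\cdots S_{a_1}(z_0)\,w .$$
A derivative of order $r$ of this product is a sum of at most $(\nu+1)^r$ terms. In each term, at most $r$ factors are differentiated. Therefore
$$\|w_\nu\|_{C^r}\le C_r(1+\nu)^{C_r}\,q_{a_1}\cdots q_{a_\nu}.$$
By Taylor's formula, $f(z)=f_2(z)(w,w)$ with $f_2$ smooth. So
$$\|f\circ\sigma_I\|_{C^r}\le C_r'(1+\nu)^{C_r'}(q_{a_1}\cdots q_{a_\nu})^2 .$$
The sum over all $I$ of length $\nu$ is at most $C_r'(1+\nu)^{C_r'}(\sum_a q_a^2)^\nu$, which is summable in $\nu$. □

*Proof of Theorem 2.3.* By Lemmas A.1 a) and A.3 ii), there are norm-preserving linear maps $J$ and $J_a$, preserving $\mathbb L_0$, with the following property. If $\Xi\colon\Omega\to\mathbb L$ represents $R$, then so does $J\zeta+\mathcal T\Xi$, where
$$\mathcal T\Xi=\sum_aJ_a(\Xi\circ\sigma_a).$$
Lemma A.1 c) gives a smooth $\Xi_0=O(|w|^2)$ representing $R$. Take $\Omega$ as in Lemma A.4, small enough that all these germs are defined near $\overline\Omega$. Then each map
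$$\Xi_\nu=\sum_{i<\nu}\mathcal T^i(J\zeta)+\mathcal T^\nu\Xi_0$$
represents $R$.

By Lemma A.4, the last term tends to zero, and the series converges in every $C^r$ norm. Its sum $\Xi$ is smooth, takes values in $\mathbb L_0$, and vanishes at $w=0$. By continuity of $E$, it represents $R$ near $(0,x)$.

Let $\mathbf b$ be any based family of $H$. By Lemma A.2,
$$\Psi\mathbf b=\mathbf e_\alpha\big(\ell,\mathbf tR(\kappa,y)\big)\,R(\kappa,y).$$
By Lemma A.1 a), this is represented by a smooth $\mathbb L_0$-valued map vanishing at $u=0$. By Lemma A.1 b), it factors through $\varphi$. □

# References

[1] I. Androulidakis and G. Skandalis, The holonomy groupoid of a singular foliation, *J. Reine Angew. Math.* 626 (2009), 1–37.

[2] I. Androulidakis and M. Zambon, Integration of singular subalgebroids by diffeological groupoids, arXiv:2008.07976.

[3] M. Crainic and R. L. Fernandes, Integrability of Lie brackets, *Ann. of Math.* 157 (2003).

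[4] C. Debord, Longitudinal smoothness of the holonomy groupoid, *C. R. Math. Acad. Sci. Paris* 351 (2013).

[5] R. L. Fernandes and D. Michiels, Associativity and integrability, *Trans. Amer. Math. Soc.* 373 (2020).

[6] A. Garmendia and J. Villatoro, Integration of singular foliations via paths, arXiv:1912.02148.

[7] P. Joshi and J. Villatoro, On the holonomy of Lie algebroids, arXiv:2608.19399.

[8] I. Moerdijk and J. Mrčun, On the integrability of Lie subalgebroids, *Adv. Math.* 204 (2006).

[9] O. Mohsen, Blow-up groupoid of singular foliations, arXiv:2105.05201.

[10] J.-M. Souriau, Groupes différentiels, in *Lecture Notes in Math.* 836, Springer, 1980.

[11] S. Sternberg, Local contractions and a theorem of Poincaré, *Amer. J. Math.* 79 (1957).

[12] N. Tribouillard and M. Zambon, Holonomy groupoids of singular subalgebroids in the non-integrable case, arXiv:2611.18160.

[13] M. Zambon, Singular subalgebroids, with an appendix by I. Androulidakis, arXiv:1805.02480.
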